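\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}

\newtheorem{theoremintro}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Regularizing strong shift equivalences]{Regularizing strong shift equivalences \\ of C*-correspondences in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bilich, Dor-On and Ruiz that a strong shift equivalence between regular C*-correspondences can be realized, with the same lag, through regular C*-correspondences. A single construction yields injectivity, properness and, when the two ends are full, fullness. We also obtain a short proof that strong shift equivalence of finite essential matrices is detected by their graph C*-correspondences.
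\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Williams \cite{Wil73}, two shifts of finite type are conjugate exactly when their adjacency matrices are joined by finitely many moves $\mathsf{RS}\mapsto\mathsf{SR}$, where $\mathsf R$ and $\mathsf S$ are rectangular matrices over $\bbN$. This relation is known as strong shift equivalence (SSE). Muhly, Pask and Tomforde \cite{MPT08} carried it over to C*-correspondences in order to produce Morita equivalences of Cuntz--Pimsner algebras.

\begin{dfn}\label{d:sse}
C*-correspondences $X$ over $\A_0$ and $Y$ over $\A_m$ are \emph{strong shift equivalent with lag $m$} if there are C*-algebras $\A_1,\dots,\A_{m-1}$ and, for $1\le i\le m$, an $\A_{i-1}$--$\A_i$ correspondence $R_i$ and an $\A_i$--$\A_{i-1}$ correspondence $S_i$, such that
\[
X\cong R_1\otimes S_1,\qquad S_i\otimes R_i\cong R_{i+1}\otimes S_{i+1}\quad (1\le i<m),\qquad S_m\otimes R_m\cong Y.
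\]
\end{dfn}

Results about SSE are usually proved for one move between regular correspondences and then iterated. Bilich, Dor-On and Ruiz \cite{BDR} observed that the iteration needs justification, because the intermediary correspondences $S_i\otimes R_i$ need not be regular when $X$ and $Y$ are. This affects, for example, the approach of Kakariadis and Katsoulis \cite{KK14} to the question in \cite[Remark 5.5]{MPT08}. The central result of \cite{BDR}, stated there as Theorems 2 and 4.15, removes the difficulty. We prove it in the following form.

\begin{theoremintro}\label{t:main}
Let $X$ and $Y$ be regular C*-correspondences which are strong shift equivalent with lag $m$. Then they admit a strong shift equivalence with lag $m$ in which all $R_i$, $S_i$ and $S_i\otimes R_i$ are regular. If $X$ and $Y$ are also full, then all of these can be taken regular and full.
\end{theoremintro}

As in \cite{BDR}, the coefficient algebras are arbitrary, and the intermediary ones are allowed to change.

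The only earlier proof we know is the original one. It rests on eleven lemmas and propositions, which set up three operations on a chain: a quotient for injectivity, a compression for properness and another compression for fullness. The quotient is repeated after each compression, so the chain is rebuilt five times. Each operation is defined at the $i$-th place in terms of $S_i\otimes R_i$ alone, and for properness this causes a problem (see Remark \ref{r:local}).

We keep from \cite{BDR} the idea of passing to ideals and quotients of the coefficient algebras, but we choose them by looking at the ends of the chain. Let $\A_i$ act on
\[
Q_i=S_i\otimes\cdots\otimes S_1,
\]
a product familiar from the classical proof that SSE implies shift equivalence. We replace $\A_i$ by the image under this action of the ideal that can be reached from the two ends. Tensoring with $R_i$ or $S_i$ carries these modules to one another up to a factor of $X$. One isomorphism, \eqref{e:key} below, then shows that the new left actions are well defined, injective and compact. For graphs, we are keeping the vertices that can be reached from an end and that lead back to the first end. This is close in spirit to the removal of stranded vertices in \cite[Section 2.2]{LM95}.

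The full case of Theorem \ref{t:main} leads quickly to its main application, \cite[Theorems 3 and 5.6]{BDR}.

\begin{theoremintro}\label{t:matrices}
Two finite essential square matrices over $\bbN$ are strong shift equivalent with lag $m$ if and only if their graph C*-correspondences are.
\end{theoremintro}

Our deduction avoids the classification of correspondences over algebras of compact operators used in \cite{BDR}. The remaining result \cite[Theorem 1]{BDR}, on aligned and balanced shift equivalence, is independent of these two and is not treated here. Li and Ery\"uzl\"u Paulovicks \cite{LE} have recently studied its analogue for C*-correspondences.

Section \ref{s:prelim} collects, with proofs, the elementary facts about tensor products that we need. Theorem \ref{t:main} is proved in Section \ref{s:main} and Theorem \ref{t:matrices} in Section \ref{s:matrices}. No result of \cite{BDR} is assumed.

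\section{Preliminaries}\label{s:prelim}

Our reference for Hilbert modules is \cite{Lan95}. An \emph{$\A$--$\B$ correspondence} is a right Hilbert $\B$-module $E$ with a non-degenerate $*$-homomorphism $\phi_E\colon\A\to\L(E)$. It is \emph{injective} if $\phi_E$ is, \emph{proper} if $\phi_E(\A)\subseteq\K(E)$, \emph{regular} if it is both, and \emph{full} if $\langle E,E\rangle=\B$. We write $\cong$ for unitary isomorphism of correspondences and $\theta_{x,y}$ for the operator $z\mapsto x\langle y,z\rangle$. Ideals are closed and two-sided, and expressions such as $\I E$ and $\langle E,E\rangle$ denote closed linear spans.

Let $E$ be an $\A$--$\B$ correspondence and $F$ a $\B$--$\C$ correspondence. Following Katsura \cite{Kat07}, we attach to an ideal $\I$ of $\A$ the ideal
\[
E(\I)=\langle E,\I E\rangle=\langle \I E,\I E\rangle
\]
of $\B$. The formula $\langle x\otimes y,ax'\otimes y'\rangle=\langle y,\langle x,ax'\rangle y'\rangle$ gives
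\begin{equation}\label{e:compose}
(E\otimes F)(\I)=F(E(\I)).
\end{equation}
For an ideal $\J$ of $\B$ we also have
\begin{equation}\label{e:restrict}
\I E\otimes_\B\J F\cong \I(E\otimes_\B F)\qquad\text{whenever } E(\I)\subseteq\J.
\end{equation}
Indeed, $x\otimes y\mapsto x\otimes y$ is a bimodule map preserving inner products. The inner products of $\I E$ lie in $\J$, so $\I E=\I E\J$. The map is therefore onto, since $xb\otimes y=x\otimes by$.

The next lemma is standard; see \cite[Proposition 4.7]{Lan95}, \cite[Lemma 4.2]{FMR03} and \cite[Lemma 4.11]{BDR}.

\begin{lem}\label{l:tensor}
Let $E$ be a Hilbert $\B$-module, $F$ a $\B$--$\C$ correspondence and $T\in\L(E)$.
\begin{enumerate}
\item If $T\otimes1$ is compact on $E\otimes F$, then $\phi_F(\langle x,Ty\rangle)$ is compact for all $x,y\in E$.
\item Suppose $F$ is injective. Then $\|T\otimes 1\|=\|T\|$, and if $T\otimes 1$ is compact, so is $T$.
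\item If $F$ is proper and $T$ is compact, then $T\otimes1$ is compact.
\end{enumerate}
In particular, tensor products of regular correspondences are regular.
\end{lem}

\begin{proof}
The adjointable operators $L_x\colon F\to E\otimes F$, $z\mapsto x\otimes z$, satisfy
\[
L_x^*(T\otimes1)L_y=\phi_F(\langle x,Ty\rangle)\qquad\text{and}\qquad \theta_{xb,y}\otimes1=L_x\phi_F(b)L_y^*\quad(b\in\B).
\]
The first identity gives (1). The second gives (3), since $E=E\B$. If $F$ is injective, the first identity also shows that the $*$-homomorphism $T\mapsto T\otimes1$ is injective, hence isometric. Let $(u_\lambda)$ be an approximate unit for $\K(E)$. The contractions $u_\lambda\otimes1$ converge pointwise to the identity, so if $T\otimes 1$ is compact, then
\[
\|u_\lambda T-T\|=\|(u_\lambda\otimes1)(T\otimes1)-T\otimes1\|\longrightarrow0.
\]
Thus $T$ is compact, which proves (2).
\end{proof}

\section{Strong shift equivalence through regular C*-correspondences}\label{s:main}

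In this section we fix a strong shift equivalence as in Definition \ref{d:sse}, with $X$ and $Y$ regular. Put $X_0=X$, $X_m=Y$ and $X_i=S_i\otimes R_i$ for $0<i<m$. To treat the $R_i$ and the $S_i$ together, we call them \emph{arrows} and write $R_i\colon i-1\to i$ and $S_i\colon i\to i-1$. Every arrow $E\colon i\to j$ has a \emph{reverse} $F\colon j\to i$, and $E\otimes F\cong X_i$ and $F\otimes E\cong X_j$. Hence
\begin{equation}\label{e:intertwine}
X_i\otimes E\cong E\otimes F\otimes E\cong E\otimes X_j.
\end{equation}

Define $\A_i$--$\A_0$ correspondences by $Q_0=\A_0$ and $Q_i=S_i\otimes Q_{i-1}$, and write $\pi_i=\phi_{Q_i}$. Repeated use of \eqref{e:intertwine} gives $R_{i+1}\otimes Q_{i+1}\cong X_i\otimes Q_i\cong Q_i\otimes X$. So for every arrow $E\colon i\to j$,
\begin{equation}\label{e:Q}
E\otimes Q_j\cong Q_i\otimes Z_E,
\end{equation}
where $Z_E=X$ if $E=R_{i+1}$ and $Z_E=\A_0$ if $E=S_i$. In both cases $Z_E$ is regular.

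\begin{dfn}
A family of ideals $\I_i\subseteq\A_i$, $0\le i\le m$, is \emph{admissible} if $\I_0=\A_0$, $\I_m=\A_m$, and $E(\I_i)\subseteq\I_j$ for every arrow $E\colon i\to j$.
\end{dfn}

\begin{lem}\label{l:compact}
The correspondences $Q_0$ and $Q_m$ are regular, and the ideals $\J_i=\pi_i^{-1}(\K(Q_i))$ form an admissible family.
\end{lem}

\begin{proof}
Clearly $Q_0$ is regular. Let $P=R_1\otimes\cdots\otimes R_m$. By \eqref{e:Q} we have $P\otimes Q_m\cong X^{\otimes m}$, so $P$ is injective. Reading the chain backwards gives $Q_m\otimes P\cong Y^{\otimes m}$. Hence $Q_m$ is injective, and it is proper by Lemma \ref{l:tensor}(2). In particular, $\J_0=\A_0$ and $\J_m=\A_m$.

Let $E\colon i\to j$ be an arrow and let $a\in\J_i$. By Lemma \ref{l:tensor}(3), $a$ acts compactly on $Q_i\otimes Z_E\cong E\otimes Q_j$. By Lemma \ref{l:tensor}(1), $\langle x,ay\rangle\in\J_j$ for all $x,y\in E$.
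\end{proof}

Let $(\I_i)$ be the smallest admissible family, that is, the intersection of all of them. Our new coefficient algebras are
\[
\B_i=\pi_i(\I_i).
\]
Lemma \ref{l:compact} gives $\B_i\subseteq\K(Q_i)$. It follows that \emph{$\I_iQ_i=\B_iQ_i$ is a regular $\B_i$--$\A_0$ correspondence}. Indeed, if $b\in\B_i$ vanishes on $\B_iQ_i$, then $bb^*=0$. The action is by compact operators because $\B_i\subseteq\B_i\K(Q_i)\B_i$ and $b\,\theta_{x,y}\,c^*=\theta_{bx,cy}$.

Since $\B_j$ is an ideal of $\pi_j(\A_j)$, left multiplication through $\pi_j$ makes it an $\A_j$--$\B_j$ correspondence. For an $\A_i$--$\A_j$ correspondence $E$ we set
\[
E'=\I_iE\otimes_{\A_j}\B_j .
\]
This is an $\A_i$--$\B_j$ correspondence on which $\I_i$ acts non-degenerately.

\begin{prp}\label{p:reduce}
For every arrow $E\colon i\to j$, the formula $\pi_i(a)\cdot x=ax$, for $a\in\I_i$ and $x\in E'$, makes $E'$ a regular $\B_i$--$\B_j$ correspondence. The same formula makes $X_i'$ a correspondence over $\B_i$, and if $F$ is the reverse of $E$, then $E'\otimes_{\B_j}F'\cong X_i'$.
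\end{prp}

\begin{proof}
Absorbing the factor $\B_j$ and then using \eqref{e:restrict} and \eqref{e:Q}, we get isomorphisms of $\A_i$--$\A_0$ correspondences
\begin{equation}\label{e:key}
E'\otimes_{\B_j}\I_jQ_j\;\cong\;\I_iE\otimes_{\A_j}\I_jQ_j\;\cong\;\I_i(E\otimes Q_j)\;\cong\;\I_iQ_i\otimes Z_E .
\end{equation}
We saw above that $\I_i$ acts on $\I_iQ_i$ by compact operators, with kernel exactly $\I_i\cap\ker\pi_i$. As $Z_E$ is regular, Lemma \ref{l:tensor}(2) and (3) show that the same holds for its action on \eqref{e:key}. As $\B_j$ acts injectively on $\I_jQ_j$, Lemma \ref{l:tensor}(2) shows that it holds for its action on $E'$. This is the first assertion.

In particular, $F'$ is a $\B_j$--$\B_i$ correspondence. The canonical unitary $\B_j\otimes_{\B_j}F'\to F'$ sends $\pi_j(a)\otimes y$ to $ay$ for $a\in\I_j$, so it respects the left actions of $\A_j$. Together with \eqref{e:restrict}, this gives
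\[
E'\otimes_{\B_j}F'\;\cong\;\I_iE\otimes_{\A_j}\I_jF\otimes_{\A_i}\B_i\;\cong\;\I_i(E\otimes F)\otimes_{\A_i}\B_i\;\cong\;X_i'.
\]
These unitaries intertwine the actions of $\I_i$. Hence the action on $X_i'$ also factors through $\B_i$, and we have an isomorphism of correspondences over $\B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:reduce}, the correspondences $R_i'$ and $S_i'$ are regular and satisfy
\[
X_{i-1}'\cong R_i'\otimes S_i'\qquad\text{and}\qquad S_i'\otimes R_i'\cong X_i'\qquad(1\le i\le m).
\]
So every $X_i'$ is regular too. For $i=0$ and $i=m$ we have $\I_i=\A_i$, and $\pi_i$ is injective by Lemma \ref{l:compact}. At these two places $\pi_i$ identifies $\A_i$ with $\B_i$, and under this identification $X_0'\cong X$ and $X_m'\cong Y$. This is the required strong shift equivalence with lag $m$.

Now suppose that $X$ and $Y$ are full. For an arrow $E\colon i\to j$, equations \eqref{e:compose} and \eqref{e:intertwine} give
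\[
E(X_i(\I_i))=X_j(E(\I_i))\subseteq X_j(\I_j).
\]
Fullness says that $X_i(\I_i)=\A_i$ for $i=0,m$, so the family $(X_i(\I_i))$ is admissible. By minimality, $\I_i\subseteq X_i(\I_i)$, and therefore
\[
\langle X_i',X_i'\rangle=\B_i\,\pi_i(X_i(\I_i))\,\B_i=\B_i .
\]
Thus every $X_i'$ is full. So are $R_i'$ and $S_i'$, since the right-hand factor of a full tensor product is full.
\end{proof}

\begin{rmk}\label{r:local}
It matters that compactness is tested on $Q_i$ rather than on $X_i$. Suppose that $U=R\otimes S$ and $V=S\otimes R$ are injective, and put $\I=\phi_U^{-1}(\K(U))$ and $\J=\phi_V^{-1}(\K(V))$. Proposition 4.14 of \cite{BDR}, in the version cited here, asserts that $\I R\J\otimes_\J\J S\I\cong\I U\I$. This can fail. Let $R=\bbC\oplus\ell^2$ be the $\bbC^2$--$\bbC$ correspondence with diagonal left action, and let $S=\bbC^2$, regarded as a $\bbC$--$\bbC^2$ correspondence. Then $U$ and $V$ are injective, $\I=\bbC\oplus0$ and $\J=0$. Hence $\I R\J=0$, whereas $\I U\I\cong\bbC$. The proof above shows that \cite[Theorem 2]{BDR} is nevertheless true as stated.
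\end{rmk}

\section{From SSE of graph correspondences to SSE of matrices}\label{s:matrices}

In this section we deduce Theorem \ref{t:matrices}. Let $V$ and $W$ be finite sets. A $\bbC^V$--$\bbC^W$ correspondence $E$ is the direct sum of the Hilbert spaces $\delta_vE\delta_w$. It is therefore determined up to isomorphism by its \emph{dimension matrix} $[\dim\delta_vE\delta_w]$, and tensor products correspond to matrix products. It is proper exactly when all entries are finite. It is injective and full exactly when the matrix is \emph{essential}, meaning that no row or column vanishes. The \emph{graph correspondence} $X(\mathsf A)$ of a finite square matrix $\mathsf A$ over $\bbN$ is the correspondence with dimension matrix $\mathsf A$.

Up to Morita equivalence, we will place each intermediary algebra inside a finite-dimensional algebra $\L(X(\mathsf A)^{\otimes i})$. Subalgebras of the analogous algebras are also used by Bilich and Dor-On \cite{BD} to extract an SSE from a graded isomorphism of Leavitt path algebras.

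\begin{proof}[Proof of Theorem \ref{t:matrices}]
By the preceding discussion, an SSE of matrices gives an SSE of their correspondences with the same lag.

Conversely, let $\mathsf A$ and $\mathsf B$ be finite and essential, and suppose that $X(\mathsf A)$ and $X(\mathsf B)$ are strong shift equivalent with lag $m$. By Theorem \ref{t:main} we may assume that all arrows are regular and full. For $1\le i\le m$, the module $P_i=R_1\otimes\cdots\otimes R_i$ is full by \eqref{e:compose}, so it implements a Morita equivalence between $\K(P_i)$ and $\A_i$. Since $Q_i$ is injective, Lemma \ref{l:tensor}(2) and \eqref{e:Q} give an embedding
\[
\K(P_i)\hookrightarrow\L(P_i\otimes Q_i)\cong\L(X(\mathsf A)^{\otimes i}).
\]
Thus $\K(P_i)$ is finite-dimensional, and $\A_i$ is Morita equivalent to $\bbC^{V_i}$ for some finite set $V_i$.

Choose $\bbC^{V_i}$--$\A_i$ imprimitivity bimodules $M_i$, with $M_0=\A_0$ and $M_m=\A_m$, and let $M_i^*$ denote their duals. Replace each arrow $E\colon i\to j$ by the regular and full correspondence $M_i\otimes E\otimes M_j^*$. Since $M_j^*\otimes M_j\cong\A_j$, this is again a strong shift equivalence with lag $m$ between $X(\mathsf A)$ and $X(\mathsf B)$. Its dimension matrices are finite essential matrices over $\bbN$, and they form a strong shift equivalence with lag $m$ between $\mathsf A$ and $\mathsf B$.
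\end{proof}

\end{document}
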